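\documentclass[12pt,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{$\sigma$-Criticality in Weak Finite-Range Perturbations of the Edwards-Anderson Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bond has a space-filling critical droplet if an $O(1)$ change in its coupling rearranges a positive density of the bonds in the ground state. Newman and Stein tied such bonds to replica symmetry breaking, and have since argued that the Edwards-Anderson model has none. We prove that in every dimension $d\ge3$ they are created by adding to that model finite-range, spin-flip-symmetric Gaussian interactions of arbitrarily small variance per spin. With high probability, uniformly in the volume, a single excitation of $O(1)$ energy is then the critical droplet of a positive fraction of all bonds. Consequently $\sigma$-criticality and zero-temperature replica symmetry breaking do occur in short-range Ising spin glasses. For the unperturbed model we show that any space-filling excitation of bounded energy, however generated, forces space-filling critical droplets.
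\end{abstract}

\maketitle

\section{Introduction}

It is still not known how closely the ground state of a short-range spin glass resembles that of mean-field theory. The competing pictures differ most sharply in their low-lying excitations. Replica symmetry breaking (RSB) predicts excitations of $O(1)$ energy whose interface with the ground state contains a positive fraction of all bonds. In the scaling-droplet, TNT and chaotic pairs pictures a typical large sample has none.

Newman and Stein~\cite{NS22} recast this as a question about the response to a single coupling. A bond is $\sigma$-critical of the first kind if its critical droplet is space-filling, and of the second kind if it instead lies on the critical droplet boundaries of a positive density of bonds. Their Theorem~8.4 states that in the Edwards-Anderson (EA) model~\cite{EA75} the first kind is sufficient for RSB interfaces, and that one of the two kinds is necessary. They asked whether such bonds can exist. They later strengthened the necessary condition to the first kind~\cite{NS24}, and most recently gave arguments that the EA model has neither the first kind~\cite{NS25} nor the second~\cite{NS26} in any dimension.

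Is $\sigma$-criticality then incompatible with short-range interactions? We will see that it is not. For $d\ge3$ it occurs in finite-range Ising models whose energy per spin is uniformly as close as we please to that of the EA model. Its absence, if true for the EA model itself, is therefore unstable. To our knowledge this is the first proof that space-filling critical droplets exist in a finite-range spin glass.

Our perturbation is a random energy model~\cite{Derrida} on each pair of neighboring blocks of spins. Lattice models of this type have been studied as models of glasses~\cite{FPR,AB}, and nonrigorous arguments relate their transition to that of the random-field Ising model~\cite{BCTT}. Our proof has the corresponding structure. We show that the boundary between a region where an excitation agrees with the ground state and one where it does not has a surface tension, and that for $d\ge3$ fluctuations cannot overcome it.

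The second step adapts the coarse-graining of Chalker~\cite{Chalker} and Fisher, Fr\"ohlich and Spencer~\cite{FFS}, as used by Ding and Zhuang~\cite{DZ}. The difficulty lies in the first step: the ground state energy density is unknown, and it must cancel exactly for regions of every shape. We obtain the cancellation from a lower bound, of surface order, on a conditional entropy of the ground state. Upper bounds of that order on related entropies appear in~\cite{Read}.

The paper is arranged as follows. Sect.~\ref{sec:gs} recalls the definitions, and Sect.~\ref{sec:model} introduces the perturbed model and states the main results. The surface tension is derived in Sect.~\ref{sec:entropy}, fluctuations are controlled in Sect.~\ref{sec:flucs}, and the proofs are completed in Sect.~\ref{sec:sfcd}. Sect.~\ref{sec:ea} treats the unperturbed model, and Sect.~\ref{sec:disc} discusses what has and has not been shown.

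\section{Ground states and critical droplets}
\label{sec:gs}

We work on a $d$-dimensional cube with periodic boundary conditions. For a spin configuration $s$ and a nearest-neighbor bond $b=\langle u,v\rangle$ write $s_b=s_us_v$. The EA Hamiltonian is
\begin{equation}
{\cal H}_{\rm EA}(s)=-\sum_bJ_bs_b\,,
\end{equation}
with independent standard Gaussian $J_b$. The definitions below apply to any ${\cal H}$ obtained by adding spin-flip-symmetric terms independent of $J$. Almost surely, only globally reversed configurations have equal energy. We denote by $\sigma$ the ground state, with its overall sign chosen by a fair coin.

\medskip
{\bf Definition 2.1.} The {\it interface\/} of an excitation $\tau$ is $\{b:\tau_b\ne\sigma_b\}$, and its {\it energy\/} is ${\cal H}(\tau)-{\cal H}(\sigma)$. The {\it critical droplet\/} of $b$ is the excitation of least energy whose interface contains $b$. That interface is denoted $\partial D(b)$.

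\medskip
One has $\sigma_b={\rm sgn}(J_b-J_c(b))$, where the {\it critical value\/} $J_c(b)$ and the set $\partial D(b)$ do not depend on $J_b$. The {\it flexibility\/} $f(b)=|J_b-J_c(b)|$ is half the energy of the critical droplet.

\medskip
{\bf Definition 2.2.} A {\it limit state\/} is a subsequential limit in distribution, as the volume grows, of the couplings, the ground state, and all the $f(b)$ and $\partial D(b)$, in the product topology. In a limit state, the critical droplet of $b$ is {\it space-filling\/} if $\partial D(b)$ has positive upper density.

\medskip
Limit states exist by tightness. Conditioning one on the couplings gives a periodic boundary condition metastate, together with its critical droplets, as in~\cite{NS22}.

\section{$\sigma$-criticality in the perturbed model}
\label{sec:model}

\subsection{The model and main results}

Fix $0<\epsilon\le1$ and an integer $R$, and put $k=R^d$. Divide the torus of side $RL$, $L\ge3$, into cubes $B_x$ of side $R$. These {\it blocks\/} are indexed by $x\in\T=(\mathbb{Z}/L\mathbb{Z})^d$, and there are $N=L^d$ of them. A {\it link\/} is a pair $e=\{x,y\}$ of neighboring blocks; there are $dN$ links and $dkN$ bonds. The perturbed Hamiltonian is
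\begin{equation}
\label{eq:H}
{\cal H}={\cal H}_{\rm EA}-\epsilon\sqrt k\sum_eT_e\,,\qquad
T_e(s)=2^{-(2k-1)/2}\sum_{\substack{X\subset B_x\cup B_y\\ |X|\ {\rm even}}}J_{e,X}\prod_{u\in X}s_u\,,
\end{equation}
where the $J_{e,X}$ are further independent standard Gaussians.

The model has range less than $2R$ and is spin-flip symmetric. Its law is invariant under translations by whole blocks. The added term has variance $d\epsilon^2$ per spin, whatever the value of $R$. By the usual bound for a maximum of Gaussians, its largest absolute value over all configurations has mean at most $2\epsilon\sqrt d$ per spin.

\medskip
{\bf Theorem 3.1.} Let $d\ge3$ and $0<\epsilon\le1$. There are $c,\delta>0$ and $R_0$, depending only on $d$ and $\epsilon$, such that the following holds for all $R\ge R_0$, $L\ge3$ and $0<t\le ck$. With probability at least $1-2e^{-ct}$ there is an excitation $\tau^*$ such that:

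(a) its energy is at most $t$;

(b) it is the critical droplet of at least a fraction $\delta$ of all bonds, and in particular its interface has density at least $\delta$;

(c) it is the Krzakala-Martin excitation~\cite{KM} for at least a fraction $\delta^2/2$ of all pairs of sites. That is, it is the excitation of least energy that reverses their relative orientation.

\medskip
{\bf Theorem 3.2.} For the same $d,\epsilon,R$, every limit state has the following properties with probability at least $1-e^{-c'k}$, where $c'=c'(d,\epsilon)>0$.

(a) There is a set $S^*$ of bonds, of positive density, all with the same flexibility, such that $S^*\subset\partial D(b)$ for every $b\in S^*$.

(b) There is a second infinite-volume ground state whose interface with $\sigma$ contains $S^*$.

\medskip
Thus every bond of $S^*$ has a space-filling critical droplet, and also lies on the critical droplet boundaries of a positive density of bonds.

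\subsection{Notation and preliminaries}

Until Sect.~\ref{sec:ea}, $c$ and $C$ denote positive constants that depend only on $d$ and $\epsilon$ and may change from line to line. We always take $R$ sufficiently large. From now on $s_x$ is the restriction of $s$ to the block $B_x$.

By orthogonality of characters, the values of $T_e$ on the $2^{2k-1}$ pairs $\pm(s_x,s_y)$ are independent standard Gaussians. We call $T_e$ a {\it table\/} and these values its {\it entries\/}. A configuration {\it uses\/} one entry of each table. Let $\omega$ be the standard Gaussian vector made up of all the $J_b$ and all the entries. The ground state maximizes
\begin{equation}
U=-\frac{\cal H}{\epsilon\sqrt k}=\sum_xU_x+\sum_e(T_e+F_e)\,,
\end{equation}
where $U_x$ collects the bonds inside $B_x$, and $F_e$ collects the $R^{d-1}$ bonds joining the two blocks of $e$. For each $s$, every term $U_x(s)$, $T_e(s)$, $F_e(s)$ has variance at most $C$, and the terms involve disjoint coordinates of $\omega$. Also $|F_e|\le\xi_e$, where $\xi_e$ is $(\epsilon\sqrt k)^{-1}$ times the sum of $|J_b|$ over the joining bonds. Note that
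\begin{equation}
\label{eq:xi}
\E\xi_e\le\sqrt k/(\epsilon R)\,.
\end{equation}

We use two standard Gaussian inequalities~\cite{AT}. An $\ell$-Lipschitz function of $\omega$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\ell^2}$. If two Gaussian vectors have equal means and $\E(X_i-X_j)^2\ge\E(X'_i-X'_j)^2$ for all $i,j$, then $\E\max X_i\ge\E\max X'_i$ (Sudakov-Fernique).

\medskip
{\bf Lemma 3.3.} (a) Let $\Lambda(s)$ be a fixed linear combination of the quantities $J_bs_b$ and $T_e(s)$, and let $v$ be the sum of its squared coefficients. Then $\Lambda(\sigma)$ deviates from its mean by $t$, in either given direction, with probability at most $e^{-t^2/2v}$.

(b) Fix $s$ and a set of entries not used by $s$, and condition on all other coordinates of $\omega$. Then $\{\sigma=\pm s\}$ is negatively correlated with every event that is increasing in those entries.

\medskip
{\bf Proof.} (a) The event $\{\sigma=\pm s\}$ is a convex cone in $\omega$, and on it $\Lambda(\sigma)$ is linear in $\omega$. Under a translated standard Gaussian conditioned on a convex set, this linear function has variance at most $v$, by the Brascamp-Lieb inequality~\cite{BL}. Hence the logarithm of its conditional Laplace transform has second derivative at most $v$. This gives the bound about the conditional mean.

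For any configuration $\eta$, the gauge transformation $J_b\to\eta_bJ_b$, $T_e(\cdot)\to T_e(\eta\,\cdot)$ preserves the law of $\omega$. It sends $\sigma$ to $\eta\sigma$ and leaves $\Lambda(\sigma)$ unchanged. So the conditional mean does not depend on $s$.

(b) The event $\{\sigma=\pm s\}$ is decreasing in these independent entries, so this is Harris's inequality~\cite{Harris}.

\section{Ground state entropy and surface tension}
\label{sec:entropy}

Block translations and permutations of the coordinate axes preserve the law of the model and act transitively on links. Hence $m=\E\,T_e(\sigma)$ does not depend on $e$. We first show that the ground state takes advantage of the perturbation, however weak it is.

\medskip
{\bf Lemma 4.1.} $m\ge c\sqrt k$.

\medskip
{\bf Proof.} Let $s^0$ be a ground state of ${\cal H}_{\rm EA}$, and mark $r$ sites in every block. Order the blocks so that each one after the first has an earlier neighbor. Build $s$ by keeping $s^0$ at the unmarked sites and choosing the marked spins block by block. In each block, maximize the sum of the tables linking it to earlier blocks.

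Those tables have not been examined before, so the $2^r$ competing values are i.i.d.\ centered Gaussians of variance at least one. Thus $\E\sum_eT_e(s)\ge c_0(N-1)\sqrt r$ for an absolute $c_0>0$. The expected loss in the EA part of $U$, relative to $s^0$, is at most $4drN/(\epsilon\sqrt k)$.

Now $U(\sigma)\ge U(s)$, while the EA part of $U(\sigma)$ is at most that of $U(s^0)$. Therefore
\[
dNm\ge c_0(N-1)\sqrt r-4drN/(\epsilon\sqrt k)\,.
\]
Take $r=\lfloor\rho k\rfloor$ with $\rho=\rho(d,\epsilon)$ small.

\bigskip

Let $A$ be a nonempty proper subset of $\T$. Let $\partial A$ be the set of links with exactly one end in $A$, and put $n=|\partial A|$. For $e\in\partial A$ call the inner end $x(e)$ and the outer end $y(e)$. Let $\Gamma$ be the set of outer ends, and let $O$ be the set of links with both ends in $A^c$. Below, $H$ and $I$ denote Shannon entropy and mutual information, with natural logarithms.

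\medskip
{\bf Lemma 4.2.} For every such $A$, $\ H(\sigma_\Gamma\mid J,T_O)\ge m^2n/4$.

\medskip
{\bf Proof.} Put $I^*=I(\sigma;T\mid J)=H(\sigma\mid J)-\log2$, where $T$ stands for all the tables. Order the links. Since the tables are independent of each other and of $J$, the chain rule gives $I^*=\sum_e\iota_e$ with $\iota_e=I(\sigma,J,T_{<e};T_e)$.

A probability measure with mean vector $\mu$ has relative entropy at least $|\mu|^2/2$ with respect to the standard Gaussian. Hence $\iota_e\ge I(\sigma;T_e)\ge m^2/2$, and
\begin{equation}
\label{eq:Istar}
I^*\ge dNm^2/2\,.
\end{equation}

We next use the averaging argument behind Shearer's inequality~\cite{Shearer}. Applying the chain rule to $T_O$ alone only removes tables from the first argument of each $\iota_e$. So $I(\sigma;T_O\mid J)\le\sum_{e\in O}\iota_e$. The left side is unchanged when $O$ is moved by a symmetry, and averaging over symmetries bounds it by $I^*|O|/(dN)$. Since $dN-|O|=d|A|+n/2$,
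\[
H(\sigma\mid J,T_O)\ge\log2+\frac{d|A|+n/2}{dN}\,I^*\,.
\]
Similarly, after ordering the blocks, $H(\sigma_A\mid\sigma_{A^c},J)\le\sum_{x\in A}H(\sigma_x\mid\sigma_{<x},J)$. Averaging over translations gives
\[
H(\sigma_A\mid\sigma_{A^c},J,T_O)\le H(\sigma_A\mid\sigma_{A^c},J)\le\frac{|A|}{N}\,(I^*+\log2)\,.
\]
On subtracting, the terms $I^*|A|/N$ cancel, and~(\ref{eq:Istar}) yields
\[
H(\sigma_{A^c}\mid J,T_O)\ge\frac{nI^*}{2dN}\ge\frac{m^2n}{4}\,.
\]
Finally, $\sigma_{A^c}$ is the optimal configuration on $A^c$ with the given values on $\Gamma$. It is a.s.\ unique, because every component of $A^c$ meets $\Gamma$. So $\sigma_{A^c}$ is a function of $(\sigma_\Gamma,J,T_O)$, and the lemma follows.

\bigskip

Entropy can be traded for energy in a fresh random field. We do this with an exponential race, a device used for example in~\cite{LEG}.

\medskip
{\bf Lemma 4.3.} Let $p$ be a probability distribution on a set of $2^k$ points, and let $g(a)$ be independent standard Gaussians indexed by that set. There is a point $\hat a=\hat a(g)$ with law $p$ such that $\E g(\hat a)\ge H(p)/\sqrt{2k}-C$.

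\medskip
{\bf Proof.} Let $\Phi$ be the Gaussian distribution function. The variables $-\log\Phi(g(a))$ are independent standard exponentials. Let $\hat a$ minimize $-p_a^{-1}\log\Phi(g(a))$, and call the minimum $\zeta$. Then $\hat a$ has law $p$ and $\zeta$ is a standard exponential.

Since $\Phi(g(\hat a))=e^{-p_{\hat a}\zeta}\ge e^{-\zeta}$, the variable $g(\hat a)$ dominates a standard Gaussian, so its negative part has mean at most one. Also $1-\Phi(g(\hat a))\le p_{\hat a}\zeta$, while $1-\Phi(z)\ge ce^{-z_+^2}$ for all $z$. Hence
\[
g(\hat a)_+\ge\sqrt{\log(1/p_{\hat a})}-\sqrt{\log_+(\zeta/c)}\,,
\]
and $\E g(\hat a)\ge\sum_ap_a\sqrt{\log(1/p_a)}-C$. Points with $p_a<e^{-2k}$ contribute at most one to $H(p)$. For the others, $\sqrt{\log(1/p_a)}\ge\log(1/p_a)/\sqrt{2k}$. This proves the lemma.

\bigskip

Let $U_A$ be the sum of the terms of $U$ that involve only blocks of $A$, and let $\omega_A$ be the coordinates appearing in them. Define
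\begin{equation}
\label{eq:Z}
\begin{gathered}
Y(A)=U(\sigma)-U_{A^c}(\sigma)\,,\qquad\Psi(A)=\E[U(\sigma)\mid\omega_A]\,,\\
Z(A)=Y(A)-\Psi(A)+\E\,U_{A^c}(\sigma)\,.
\end{gathered}
\end{equation}
Here $Y(A)$ is the ground state value of the terms touching $A$, and $Z(A)$ has mean zero. These definitions also make sense for $\emptyset$ and $\T$, and $Z(\emptyset)=Z(\T)=0$.

We compare $Y(A)$ with the best that can be achieved in $A$ against an unrelated boundary condition. For $0\le v\le1$ put
\begin{equation}
W_v(A)=\E_g\max_\rho\Bigl[U_A(\rho)+\sqrt v\sum_{e\in\partial A}g_e(\rho_{x(e)})\Bigr]\,.
\end{equation}
The maximum is over configurations on $A$, and the $g_e(a)$ are new independent standard Gaussians. Thus $W_v(A)$ is a function of $\omega_A$.

\medskip
{\bf Theorem 4.4.} There is $\kappa=\kappa(d,\epsilon)>0$ such that, for every nonempty proper $A$, almost surely
\begin{equation}
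\label{eq:tension}
W_1(A)\le Y(A)-Z(A)-5\kappa\sqrt k\,n\,.
\end{equation}

\medskip
{\bf Proof.} Fix one site in each block of $\Gamma$. For $\eta\in\{\pm1\}^\Gamma$, let $\Omega_\eta$ be the set of configurations on $A^c$ that take the values $\eta$ at these sites. For $0<\lambda<1$ and another independent Gaussian family $g'$, define the function of $\omega_{A^c}$
\[
G(\eta)=\E_{g'}\max_{\tau\in\Omega_\eta}\Bigl[U_{A^c}(\tau)+\sqrt\lambda\sum_{e\in\partial A}g'_e(\tau_{y(e)})\Bigr]\,.
\]

{\it The gain outside.} Let $\eta$ be the values of $\sigma$ at the fixed sites. For each $y\in\Gamma$ select one link of $\partial A$ that ends at $y$. Given $(J,T_O,\eta)$, generate $\tau_y$ for $y\in\Gamma$ one block at a time. At each step apply Lemma~4.3 to the field $g'_e$ of the selected link, taking for $p$ the conditional law of $\sigma_y$ given $(J,T_O,\eta)$ and the values already generated. Complete $\tau$ optimally on the rest of $A^c$.

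Then $\tau\in\Omega_\eta$, and $(J,T_O,\tau)$ has the law of $(J,T_O,\sigma_{A^c})$. The fields of the unselected links are independent of $\tau$ and contribute zero on average. By the chain rule and Lemma~4.2, the mean entropies of the successive $p$ add up to
\[
H(\sigma_\Gamma\mid J,T_O,\eta)\ge(m^2/4-\log2)\,n\,.
\]
With Lemma~4.1 this gives a constant $c_1=c_1(d,\epsilon)>0$ such that
\begin{equation}
\label{eq:gain}
\E\max_\eta G(\eta)\ge\E\,U_{A^c}(\sigma)+c_1\sqrt{\lambda k}\,n\,.
\end{equation}

{\it Joining the two sides.} Now fix $\omega_A$, $\omega_{A^c}$ and an arbitrary $\eta$. For $\rho$ on $A$ and $\tau\in\Omega_\eta$, compare the Gaussian processes
\[
\sum_{e\in\partial A}T_e(\rho_{x(e)},\tau_{y(e)})\quad\mbox{and}\quad\sum_{e\in\partial A}\bigl[\sqrt{1-\lambda}\,g_e(\rho_{x(e)})+\sqrt\lambda\,g'_e(\tau_{y(e)})\bigr]\,.
\]
No two members of $\Omega_\eta$ are opposite on a block of $\Gamma$. So a link contributes exactly 2 to the variance of an increment of the first process whenever either of its arguments changes. It contributes at most 2 to that of the second, and nothing if neither argument changes.

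Add $U_A(\rho)+U_{A^c}(\tau)$ to both processes and apply the Sudakov-Fernique inequality. The expected maximum of the first is then at least $W_{1-\lambda}(A)+G(\eta)$. That maximum is at most $U(\sigma)+\sum_{e\in\partial A}\xi_e$. Maximizing over $\eta$, averaging over $\omega_{A^c}$, and using~(\ref{eq:xi}) and~(\ref{eq:gain}), we get
\[
\Psi(A)\ge W_{1-\lambda}(A)+\E\,U_{A^c}(\sigma)+\Bigl(c_1\sqrt\lambda-\frac1{\epsilon R}\Bigr)\sqrt k\,n\,.
\]

{\it The loss inside.} Since $1-\sqrt{1-\lambda}\le\lambda$ and $\E\max_ag_e(a)\le\sqrt{2k}$, we have $W_1(A)\le W_{1-\lambda}(A)+\lambda\sqrt{2k}\,n$. The gain is of order $\sqrt\lambda$ and the loss of order $\lambda$. Choose $\lambda$ so small that $6\kappa:=c_1\sqrt\lambda-\sqrt2\lambda$ is positive, and then $R$ so large that $1/(\epsilon R)\le\kappa/2$. This gives
\[
\Psi(A)\ge W_1(A)+\E\,U_{A^c}(\sigma)+5\kappa\sqrt k\,n\,,
\]
which is~(\ref{eq:tension}) by~(\ref{eq:Z}).

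\section{Energy fluctuations and good blocks}
\label{sec:flucs}

We need to control $Z(A)$ for many sets $A$ at once. We will use the relative isoperimetric inequality in the following form. Suppose a box of blocks, with side lengths within a factor four of each other, is split into two parts, the smaller having $q$ blocks. Then at least $cq^{(d-1)/d}$ links of the box join the two parts. This is the usual inequality for a cube in $\mathbb{R}^d$, applied to unions of unit cubes after rescaling.

Let ${\cal C}_x$ be the family of nonempty proper $A\subset\T$ for which some connected set of at most $K|\partial A|$ links contains $\partial A$ and has $x$ as a vertex. The constant $K=K(d)$ is fixed by the next lemma, whose proof uses an argument of Tim\'ar~\cite{Timar}.

\medskip
{\bf Lemma 5.1.} For $K$ large enough, the following holds. If $A$ and $A^c$ are both connected, $y\in A$ and $x\notin A$, then $A\in{\cal C}_x\cup{\cal C}_y$.

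\medskip
{\bf Proof.} The cycles of $\T$ are generated, modulo two, by the plaquettes together with any one closed coordinate line in each direction. Split $\partial A$ into two nonempty parts. Since $A$ and $A^c$ are connected, some cycle meets each part exactly once. So some generator meets the first part an odd number of times. It meets $\partial A$ an even number of times, and therefore meets the second part too. It follows that the union of the generators that meet $\partial A$ is connected.

If $n<L$ we can choose the $d$ lines to avoid $\partial A$. If $n\ge L$ they have at most $dn$ links in total. In both cases the union has at most $Cn$ links.

The smaller of $A$ and $A^c$ has at most $Cn^{d/(d-1)}$ blocks and contains $x$ or $y$. That block is therefore within distance $Cn$ of $\partial A$, and we add a path joining it to $\partial A$.

\bigskip

The following lemma is the only place where $d\ge3$ is needed.

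\medskip
{\bf Lemma 5.2.} At most $e^{Cn}$ sets $A\in{\cal C}_x$ have $|\partial A|=n$. For $t\ge C$,
\[
\Prob\bigl(|Z(A)|>t|\partial A|\mbox{ for some }A\in{\cal C}_x\bigr)\le Ce^{-ct^2}\,.
\]

\medskip
{\bf Proof.} We first bound the increments of $Z$. The difference $Y(A)-Y(A')$ involves only terms touching $A\triangle A'$, so Lemma~3.3(a) applies to it with $v\le C|A\triangle A'|$. Given $\omega_{A\cap A'}$, the difference $\Psi(A)-\Psi(A\cap A')$ is a centered function of the remaining coordinates of $\omega_A$. Its squared Lipschitz constant is at most $C|A\setminus A'|$. The same holds with $A$ and $A'$ exchanged. Hence
\begin{equation}
\label{eq:incr}
\Prob\bigl(|Z(A)-Z(A')|>u\bigr)\le6\exp\bigl(-cu^2/|A\triangle A'|\bigr)\,.
\end{equation}

Fix $n$. For $2^j\le L$, partition $\T$ into {\it cells\/} by cutting each coordinate circle into intervals with lengths in $[2^j,2^{j+1})$. Let $A_j$ be the union of the cells in which $A$ occupies more than half, so that $A_0=A$. The isoperimetric inequality in each cell gives
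\begin{equation}
\label{eq:vol}
|A\triangle A_j|\le C2^jn\,.
\end{equation}
Call two adjacent cells a {\it boundary pair\/} if exactly one of them lies in $A_j$. The union of such a pair contains at least $c2^{j(d-1)}$ links of $\partial A$. So there are at most $n_j=C_1n2^{-j(d-1)}$ boundary pairs, for some constant $C_1\ge1$. Let $j^*$ be the first $j$ at which $n_j<1$ or there is only one cell. Then $A_{j^*}$ is $\emptyset$ or $\T$, and $Z(A_{j^*})=0$.

We now count the possible $A_j$ for $j<j^*$. The boundary pairs determine $A_j$ up to complementation. Each pair is specified by an endpoint of a link of $\partial A$ lying in it, together with one of $2d$ directions. All these points lie on a walk from $x$ of length at most $2Kn$.

List the points in the order visited, repeating some if necessary so that there are $r=\lfloor n_j\rfloor$. Their successive displacements consist of $dr$ integers whose absolute values sum to at most $2Kn$. The number of possible $A_j$ is thus at most
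\[
2+2\,(2d)^r\,2^{dr}\binom{2Kn+dr}{dr}\le e^{C(j+1)n_j}\,.
\]
The case $j=0$ is the first assertion of the lemma. A bound of the same form holds for the number of pairs $(A_j,A_{j+1})$.

If $|Z(A)|>tn$, then $|Z(A_j)-Z(A_{j+1})|>tn/(2(j+1)^2)$ for some $j<j^*$. By~(\ref{eq:incr}) and~(\ref{eq:vol}), the probability that this happens at level $j$ for some $A$ is at most
\[
6\exp\Bigl(C(j+1)\,n\,2^{-j(d-1)}-ct^2\,n\,2^{-j}(j+1)^{-4}\Bigr)\,.
\]
Since $d\ge3$, for $t\ge C$ the second term in the exponent is at least twice the first, for every $j$. Moreover $n_j\ge1$ implies $4^j\le Cn$, so that $n2^{-j}(j+1)^{-4}\ge cn^{1/3}$. Summing over $j<j^*\le Cn$ and then over $n$ completes the proof.

\bigskip

Next we consider configurations on $A$ that depart from the ground state all along the boundary of $A$. Put
\[
W'(A)=\max_\rho\Bigl[U_A(\rho)+\sum_{e\in\partial A}T_e(\rho_{x(e)},\sigma_{y(e)})\Bigr]\,,
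\]
where $\rho$ is now required to satisfy $\rho_{x(e)}\ne\sigma_{x(e)}$ for every $e\in\partial A$.

\medskip
{\bf Definition 5.3.} A block $x$ is {\it good\/} if, for every $A\in{\cal C}_x$, each of the three quantities
\[
|Z(A)|\,,\qquad W'(A)-W_1(A)\,,\qquad\sum_{e\in\partial A}\xi_e
\]
is at most $\kappa\sqrt k\,|\partial A|$.

\medskip
{\bf Lemma 5.4.} Each block is good with probability at least $1-e^{-ck}$.

\medskip
{\bf Proof.} The first quantity is handled by Lemma~5.2 with $t=\kappa\sqrt k$.

For the second, fix $A$ and a configuration $s$, and define $W'_s$ as above with $s$ in place of $\sigma$. It depends only on $\omega_A$ and on entries of the tables of $\partial A$ that are not used by $s$, and it is increasing in those entries.

Dropping the constraint on $\rho$ can only increase $W'_s$. Given $\omega_A$, the unconstrained maximum has mean $W_1(A)$ and Lipschitz constant $\sqrt n$. By Lemma~3.3(b),
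\[
\Prob\bigl(\sigma=\pm s,\ W'_s>W_1(A)+\kappa\sqrt k\,n\bigr)\le\Prob(\sigma=\pm s)\,e^{-\kappa^2kn/2}\,,
\]
and we sum over the pairs $\pm s$.

The third quantity has mean at most $\kappa\sqrt k\,n/2$ and squared Lipschitz constant $n/(\epsilon^2R)\le n$. It exceeds its bound with probability at most $e^{-\kappa^2kn/8}$. For large $k$, the last two estimates can be summed over the $e^{Cn}$ sets of Lemma~5.2 and then over $n$.

\section{Space-filling critical droplets}
\label{sec:sfcd}

Call a configuration $\tau$ {\it global\/} if $\tau_x\ne\pm\sigma_x$ for every good block $x$. The next theorem says that a low-energy excitation changes all of the good blocks or none of them.

\medskip
{\bf Theorem 6.1.} Suppose $U(\sigma)-U(\tau)<2\kappa\sqrt k$, that is, $\tau$ has energy less than $2\epsilon\kappa k$. Then $\tau=\sigma$ on every good block, or $\tau=-\sigma$ on every good block, or $\tau$ is global.

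\medskip
{\bf Proof.} By spin-flip symmetry it is enough to rule out good blocks $x,y$ with $\tau_x=\sigma_x$ and $\tau_y\ne\sigma_y$. Suppose they exist. Let $Q$ be the connected component of $x$ in $\{z:\tau_z=\sigma_z\}$, and let $A$ be the component of $y$ in $\T\setminus Q$. Then $A$ and $A^c$ are connected, so $A\in{\cal C}_x\cup{\cal C}_y$ by Lemma~5.1. For every $e\in\partial A$, the configurations $\tau$ and $\sigma$ agree at $y(e)$ and differ at $x(e)$.

Let $\tau'$ equal $\sigma$ on $A$ and $\tau$ elsewhere. The terms of $U$ touching $A$ add up to $Y(A)$ at $\tau'$, and to at most $W'(A)+\sum_{e\in\partial A}\xi_e$ at $\tau$. All other terms agree. By Definition~5.3 and Theorem~4.4,
\[
U(\tau)-U(\sigma)\le U(\tau)-U(\tau')\le W_1(A)+2\kappa\sqrt k\,n-Y(A)\le-2\kappa\sqrt k\,n\,.
\]
This contradicts the hypothesis.

\bigskip

It remains to show that low-energy global excitations exist, and that their interfaces are dense. For a link $e$, let $\Delta_e$ be the least value of $U(\sigma)-U(\tau)$ among those $\tau$ that use a different entry of $T_e$ than $\sigma$ does.

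\medskip
{\bf Lemma 6.2.} For $0<h\le m/2$, $\ \Prob(\Delta_e>h)\le e^{-mh/4}+e^{-m^2/8}$.

\medskip
{\bf Proof.} Put $u=T_e(\sigma)$. By Lemma~3.3(a), $\Prob(u<m/2)\le e^{-m^2/8}$.

Condition on $\sigma$ and on all coordinates of $\omega$ except the entry $u$. Then $u$ is a standard Gaussian conditioned to exceed a threshold $u_c$, and $\Delta_e=u-u_c$. Put $z=\max(u_c+h,m/2)$, so that $u_c\le z-h$. The conditional probability that both $\Delta_e>h$ and $u\ge m/2$ is at most
\[
\frac{1-\Phi(z)}{1-\Phi(z-h)}\le e^{-h(z-h/2)}\le e^{-mh/4}\,.
\]

\medskip
{\bf Lemma 6.3.} There is $\delta=\delta(d,\epsilon)\in(0,1/4)$ such that the following holds with probability at least $1-e^{-ck}$. If $U(\sigma)-U(\tau)\le m$, and $\tau$ uses a different entry than $\sigma$ on at least half of the links, then the interface of $\tau$ contains at least a fraction $2\delta$ of the bonds.

\medskip
{\bf Proof.} Write $\tau=\eta\sigma$. The interface $S$ and the set $P$ of links whose entry changes depend only on $\eta$. Fix $\eta$ with $|P|\ge dN/2$ and $|S|<2\delta dkN$. We have
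\[
U(\sigma)-U(\eta\sigma)=\Bigl[\sum_{e\in P}T_e(\sigma)+\frac2{\epsilon\sqrt k}\sum_{b\in S}J_b\sigma_b\Bigr]-\sum_{e\in P}T_e(\eta\sigma)\,.
\]
Since $\sigma_b$ is increasing in $J_b$, we have $\E J_b\sigma_b\ge0$, so the bracket has mean at least $mdN/2$. Lemma~3.3(a) applies to it with $v\le CN$.

The last sum consists of entries not used by $\sigma$. By Lemma~3.3(b), its upper tail is bounded by that of a centered Gaussian of variance $dN$. Hence $U(\sigma)-U(\eta\sigma)\ge mdN/4>m$ except with probability $2e^{-cm^2N}$, where $c$ does not depend on $\delta$.

The number of such $\eta$ is at most $2\exp(h_2(2\delta)\,dkN)$, where $h_2$ is the binary entropy. By Lemma~4.1, the union bound succeeds for small $\delta$.

\bigskip

{\bf Proof of Theorem 3.1.} Put $h=t/(\epsilon\sqrt k)$. If the constant in the condition $t\le ck$ is small, then $h\le m/2$ and $h<2\kappa\sqrt k$. Fix a link $e$ and consider the event that:
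\begin{itemize}
\item $\Delta_e\le h$, and both blocks of $e$ are good;
\item at most a fraction $\delta/2$ of the blocks are not good;
\item the conclusion of Lemma~6.3 holds.
\end{itemize}
By Lemmas~4.1, 5.4, 6.2 and~6.3 and Markov's inequality, this event fails with probability at most $e^{-ct}+Ce^{-ck}$. After decreasing $c$, that is at most $2e^{-ct}$.

On this event, the excitation that attains $\Delta_e$ equals neither $\sigma$ nor $-\sigma$ on the union of the two blocks of $e$. By Theorem~6.1 it is global. Let $\tau^*$ be the global configuration of least energy, which is unique up to sign. Its energy is at most $t$, which proves (a).

The excitation $\tau^*$ changes the entry on every link with a good end, hence on at least half of the links. By Lemma~6.3 its interface contains at least a fraction $2\delta$ of the bonds. Let $S^*$ be the set of those interface bonds that lie inside a good block. The bonds not inside a good block form a fraction at most $1/R+\delta/2\le\delta$. So $S^*$ contains at least a fraction $\delta$ of all bonds.

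Take $b\in S^*$. Its critical droplet has energy at most that of $\tau^*$, and it differs from $\pm\sigma$ on the good block containing $b$. By Theorem~6.1 it is global, and so it equals $\pm\tau^*$. This proves (b).

Each bond of $S^*$ has one end where $\tau^*=\sigma$ and one where $\tau^*=-\sigma$. So the sites of each type within good blocks form at least a fraction $\delta/2$ of all sites. Take one site of each type. The least excitation reversing their relative orientation has energy at most that of $\tau^*$, and it cannot equal $\sigma$ at both sites or $-\sigma$ at both. It is therefore global and equals $\pm\tau^*$. This proves (c).

\bigskip

{\bf Proof of Theorem 3.2.} Define $S^*$ as above whenever the least global configuration $\tau^*$ has energy less than $2\epsilon\kappa k$, and let $S^*=\emptyset$ otherwise. Its law is invariant under block translations. The argument for (b) above shows that $b'\in\partial D(b)$ and $f(b)=f(b')$ for all $b,b'\in S^*$.

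When the energy condition holds, every good block contains a bond of $S^*$, because $\tau^*\ne\pm\sigma$ there. Taking $t=ck$ above, a given block contains a bond of $S^*$ with probability at least $1-e^{-c'k}$.

Pass to a further subsequence along which $S^*$ and $\tau^*$ converge jointly with the other variables. The properties just listed are closed conditions on finitely many coordinates at a time, so they persist in the limit. By the ergodic theorem, the stationary set $S^*$ is a.s.\ either empty or of positive density. This proves (a).

In finite volume, suppose $S^*$ contains a bond in a block disjoint from a given window. A modification of $\tau^*$ inside the window that lowered its energy would still differ from $\pm\sigma$ on that good block. By Theorem~6.1 it would be global, contradicting the choice of $\tau^*$. This too persists in the limit. When the limiting $S^*$ is infinite, $\tau^*$ is therefore stable against every finite modification, which proves (b).

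\section{Ground state interfaces in the unperturbed model}
\label{sec:ea}

We now set $\epsilon=0$ and allow any $d\ge2$. Theorem~4.3 of~\cite{NS24} derives space-filling critical droplets from RSB interfaces between infinite-volume ground states, with energies measured in subvolumes. The next theorem starts instead from an arbitrary finite-volume excitation. It covers, for example, those produced by the procedures of~\cite{KM} and~\cite{PY}.

\medskip
{\bf Theorem 7.1.} Consider the EA model on a torus with $M$ bonds. Suppose that with probability at least $p$ there is an excitation of energy at most $\Delta$ whose interface has at least $\delta M$ bonds. Then
\[
\Prob\bigl(|\partial D(b)|\ge aM\bigr)\ge a\,,
\]
where $a>0$ depends only on $p,\delta,\Delta,d$. If the hypothesis holds along a sequence of tori, then in every limit state of that sequence the critical droplet of $b$ is space-filling with probability at least $a$.

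\medskip
{\bf Remark.} Conversely, a critical droplet with $|\partial D(b)|\ge aM$ is itself a space-filling excitation. Its energy is at most twice the sum of the $|J_{b'}|$ at one end of $b$. So in finite volumes the two properties are equivalent.

\medskip
{\bf Proof.} {\it Step 1.} Write $V_K(s)=\sum_bK_bs_b$. Let $J'$ be an independent copy of $J$, put $r=M^{-1/2}$, and let $\sigma'$ be the ground state for $J+rJ'$. The nonnegative variable $G=V_{J+rJ'}(\sigma')-V_{J+rJ'}(\sigma)$ satisfies
\[
\E G=(\sqrt{1+r^2}-1)\,\E V_J(\sigma)\le1/2\,.
\]
Choose an excitation $\tau$ as in the hypothesis, as a function of $J$. Given $J$, the difference $V_{rJ'}(\tau)-V_{rJ'}(\sigma)$ is a centered Gaussian of variance at most 4. So with probability at least $p/2$, $\tau$ exists, this difference is at least $-4/\sqrt p$, and $G\le2/p$.

Now add $\lambda r\tau_b$ to $J'_b$ on the interface of $\tau$. Relative to $\sigma$, this raises the value of $\tau$ by at least $2\lambda\delta$. It raises the value of any configuration whose interface has at most $\delta M/2$ bonds by at most $\lambda\delta$. Fix $\lambda$ with $\lambda\delta>\Delta+4/\sqrt p+2/p$. On the event above, the new ground state then differs from $\sigma$ on more than $\delta M/2$ bonds.

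The shift depends only on $J$ and has Euclidean norm at most $\lambda$. By the Gaussian change of measure formula and the Cauchy-Schwarz inequality, the same conclusion holds without the shift with probability at least $(p/2)^2e^{-\lambda^2}$. By symmetry among the bonds,
\begin{equation}
\label{eq:chaos}
\Prob(\sigma'_b\ne\sigma_b)\ge a_1:=\delta p^2e^{-\lambda^2}/8\,.
\end{equation}

{\it Step 2.} We bound the left side by a Gaussian surface area, following Ledoux~\cite{Ledoux}. Chatterjee~\cite{Chatterjee} has used disorder chaos in a related way to bound the volume of critical droplets.

The function $\psi=J_b-J_c(b)$ is half the difference between the maxima of $V_J$ over $s_b=1$ and over $s_b=-1$. It is piecewise linear, with $|\nabla\psi|^2=|\partial D(b)|$. Let $\chi(z)=\max(-1,\min(1,z/w))$. Along the path $J\cos\theta+J'\sin\theta$, $0\le\theta\le\arctan r$, position and velocity are independent standard Gaussian vectors. So the expected absolute change of $\chi(\psi)$ along the path is at most
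\[
\frac rw\,\E\bigl[|\nabla\psi|\,;\,|\psi|\le w\bigr]\,.
\]
Let $w\to0$, and write $\varphi$ for the Gaussian density. We obtain $a_1\le\E[\varphi(J_c)\sqrt{|\partial D(b)|/M}\,]$. Since $\varphi\le1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:area}
\E\bigl[\varphi(J_c)\,|\partial D(b)|/M\bigr]\ge a_1^2\,.
\end{equation}
The first assertion follows.

{\it Step 3.} The quantity $\mu(S)=\E[\varphi(J_c(b));\partial D(b)=S]$ is the same for all $b\in S$. Indeed, it is $|S|^{-1/2}$ times the Gaussian surface measure of the set of couplings at which two ground states with mutual interface $S$ are degenerate.

Let $\Lambda_\ell(b)$ be the set of bonds within sup-norm distance $2\ell$ of $b$. Cut the torus into boxes with sides in $[\ell,2\ell)$, and assign each bond to the box of its lower endpoint. There are at most $M/\ell^d$ boxes, so the Cauchy-Schwarz inequality gives
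\[
\sum_{b\in S}|S\cap\Lambda_\ell(b)|\ge\ell^d|S|^2/M\,.
\]
Multiply by $\mu(S)/M$ and sum over $S$. By~(\ref{eq:area}) and symmetry among the bonds, $\E|\partial D(b)\cap\Lambda_\ell(b)|\ge a_1^2\ell^d$. This local bound passes to every limit state. By Fatou's lemma, the upper density of $\partial D(b)$ then has mean at least $c(d)a_1^2$, which completes the proof.

\section{Summary and Discussion}
\label{sec:disc}

The identification of RSB with $\sigma$-criticality in~\cite{NS22} left open whether either can occur at finite range. We have shown that both do, in every dimension $d\ge3$ and arbitrarily near the EA model in energy per spin. In the perturbed model, a low-energy excitation cannot be confined to part of the good blocks. The ground state nevertheless has competitors at $O(1)$ energy, and so these must fill space.

Our results do not decide the case $\epsilon=0$, and they neither use nor contradict the statements of~\cite{NS25,NS26} about that case. They do show that those statements fail for finite-range Ising spin glasses in general, and they restrict how the statements can be proved.

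The method of those papers is to vary one coupling and seek a contradiction with the almost sure constancy of the metastate-averaged flexibility distribution. That constancy holds for~(\ref{eq:H}) as well, by ergodicity under block translations. The couplings are again independent and continuous. Each flexibility is again monotone and concave in any one $J_b$ between ground state changes. By Theorem~3.2, these properties do not exclude $\sigma$-criticality.

One can see directly why there is no conflict. Each $f(b)$ has a bounded density, so the averaged flexibility distribution is continuous. The empirical distribution in an individual state, on the other hand, has an atom at the common flexibility of $S^*$. The position of this atom varies from state to state at fixed couplings, and it disappears in the metastate average.

The sense in which our perturbation is weak should be kept in mind. Its variance per spin is arbitrarily small, but its range and the order of its interactions grow as $\epsilon\to0$. A single spin flip changes it by an amount of order $\epsilon R^{d/2}$, which is large. We do not know whether $\sigma$-criticality can be produced by perturbations that are small in their effect on each spin, or by pair interactions alone on $\mathbb{Z}^d$. For the EA model itself, Theorem~7.1 shows that excluding space-filling critical droplets excludes every space-filling excitation of bounded energy.

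\end{document}
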